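\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A Short Proof of Consistency for Kernel Feature Selection]{Feature Selection with the Laplace Kernel---A Short Proof of Model-Selection Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kernel feature selection minimizes a nonconvex objective over a vector of feature weights. Ruan, Liu and Jordan showed that, for the Laplace kernel and other $\ell_1$ kernels, projected gradient descent on this objective excludes noise variables and recovers main effects and hierarchical interactions from $n\sim\log p$ samples. We give a short, self-contained proof of their theorem. At the population level, we freeze the regression residual and apply Taylor's theorem along two feasible segments; this replaces the Fourier analysis of the gradient. In finite samples, we reduce the gradient error to one empirical process and bound it by the contraction principle; this replaces the covering, chaining and decoupling arguments. The effective signal sizes and recovery thresholds are unchanged, and the concentration rate improves from $(\log p/n)^{1/4}\log^2n$ to $(\log p/n)^{1/2}$.
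\end{abstract}

\maketitle

\section{Introduction}

A common way to select variables in nonparametric regression is to give each covariate a weight, fit a kernel machine to the reweighted data, and optimize over the weights \cite{GC02,All13,CSWJ17}. For a covariate vector $X\in\R^p$ and a centered response $Y$, the ridge regression version of this method solves
\begin{equation}\label{eq:objective}
\begin{split}
&\underset{\beta\ge0,\ \|\beta\|_1\le M}{\text{minimize}}\quad \J(\beta)+\gamma\|\beta\|_1,\\
&\text{where}\quad \J(\beta)=\min_{f\in\mathcal H}\ \frac12\E\big[(Y-f(\beta^{1/q}\odot X))^2\big]+\frac\lambda2\|f\|_{\mathcal H}^2 .
\end{split}
\end{equation}
Here $\lambda,M>0$, $\gamma\ge0$, $q\in\{1,2\}$, and $\mathcal H$ is the reproducing kernel Hilbert space of a kernel $h(\|x-x'\|_q^q)$. Since $\J$ is not convex, a useful guarantee has to cover stationary points.

Ruan, Liu and Jordan \cite{RLJ21} proved such a guarantee for $q=1$, following work on a related dependence measure \cite{LR20}. Their main result is that projected gradient descent is model-selection consistent with $n\sim\log p$ samples. Its proof has two long parts.
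\begin{enumerate}
\item \emph{Population analysis.} The gradient is computed from the Fourier transform of the ridge solution, expanded in frequency, and compared with a mean-corrected surrogate. The surrogate is then bounded by estimating multiple Fourier integrals.
\item \emph{Concentration.} The empirical gradient is controlled through a ridge regression on a second sample, the Hanson--Wright inequality, Maurey's covering bound, truncation, decoupling, and two kinds of chaining.
\end{enumerate}
The closest later work is \cite{RLJ25}. It derives the gradient by a Danskin-type argument, but still obtains recovery from a Fourier decomposition of the derivative, and it treats only the population problem. Related papers study sparsity without an $\ell_1$ penalty \cite{JLR21} and learnable linear maps \cite{LiR25}.

We replace each of the two parts by a short argument. For the first, let $r$ be the residual at a stationary point $\beta$. Hold $r$ fixed and let only the kernel vary:
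\[
\|r\|_b^2=\E\Big[r\,r'\,h\Big(\sum\nolimits_jb_j|X_j-X_j'|\Big)\Big],\qquad b\in\R_+^p .
\]
Take $\gamma=0$ for the moment. At $b=\beta$ this quantity is $O(\lambda)$. Stationarity says that it does not increase to first order in any feasible direction, and its second derivatives are bounded uniformly in $\lambda$. It is therefore still $O(\lambda)$ after a feasible step of length $\sqrt\lambda$. But if a signal variable has weight zero, such a step can give it weight of order $\sqrt\lambda$. An $\ell_1$ kernel then makes $\|r\|_b^2$ at least of order $\sqrt\lambda$ times the signal size. So only signals of size $O(\sqrt\lambda)$ can be missed.

For the second part, the equation that defines the residual bounds the gradient error by the deviations of sample averages of kernel sections and their products. These functions are built from the $p$ coordinates by Lipschitz maps and convex combinations, so the contraction principle gives the rate $\sqrt{\log p/n}$ at once.

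Several ingredients come from earlier work. The gradient formula, the proof that noise variables are excluded, the comparison of Cauchy densities in Lemma~\ref{lem:seminorm}(d), and the split into small and large weights in Lemma~\ref{lem:round} are from \cite{RLJ21}. The operator equation for the residual is standard and is used in \cite{RLJ21,LiR25}; differentiating an optimal value in a kernel parameter is also classical \cite{CVBM02}. The seminorm $\|\cdot\|_b$ is the norm of a kernel mean embedding \cite{SGF10}, and the Taylor step is in the spirit of Glaeser's inequality for nonnegative functions \cite{Gla63}. The rules for Rademacher averages in Section~\ref{sec:finite} are moment versions of those in \cite{BM02}. Our contribution is the two arguments sketched above. No result of \cite{RLJ21} is assumed.

Section~\ref{sec:krr} computes the gradient, and Section~\ref{sec:stationary} carries out the Taylor argument. Section~\ref{sec:population} gives the population guarantees, which are Theorems 1, 2, $2'$ and 3 of \cite{RLJ21}. Section~\ref{sec:finite} gives the finite-sample guarantees, which are its Theorem 4 and Corollaries 1--3. The Appendix states the textbook facts that we use.

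\subsection{Notation}
We write $[p]=\{1,\dots,p\}$, $e_l$ for a standard basis vector, $\one_T$ for the indicator vector of $T\subseteq[p]$, and $X_{-l}$ for $X$ without its $l$th coordinate. For $b\in\R_+^p$, the vector $b^I$ is $b$ with the coordinates outside $I$ set to $0$, and $b[j]$ is $b$ with its $j$th coordinate reset to $1$. The pair $(X',Y')$ is an independent copy of $(X,Y)\sim\P$, and $V'=V(X',Y')$ for a function $V$. The constants $c,C>0$ may change from line to line. Unless we say otherwise, they depend only on $h$, $M$ and the moment bounds $M_X,M_Y$ below.

\section{Ridge Regression with an $\ell_q$-Type Kernel}\label{sec:krr}

The following two assumptions are in force throughout.

\begin{assumption}\label{as:kernel}
We have $h(z)=\int e^{-tz}\mu(dt)$ for a finite measure $\mu$ on a bounded interval $[0,M_\mu]$, with $\mu((0,M_\mu])>0$.
\end{assumption}

\begin{assumption}\label{as:moments}
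We have $\max_j\E[X_j^4]\le M_X^4$ and $\E[Y^2]\le M_Y^2$.
\end{assumption}

Put $k_\beta(x,x')=h(\sum_j\beta_j|x_j-x'_j|^q)$, and let $\partial_l$ denote the derivative in $\beta_l$, taken from the right at $\beta_l=0$. Let $K_\beta$ be the positive semidefinite operator on $L_2=L_2(\P)$ given by $(K_\beta V)(x)=\E[k_\beta(x,X')V']$. Let $f_\beta$ be the minimizer in \eqref{eq:objective}, with residual $r_\beta(x,y)=y-f_\beta(\beta^{1/q}\odot x)$.

\begin{lemma}\label{lem:krr}
The following hold for any law satisfying Assumption~\ref{as:moments}, including an empirical law.
\begin{enumerate}[(a)]
\item $(K_\beta+\lambda)r_\beta=\lambda Y$ at every point $(x,y)$. Moreover, $\|r_\beta\|_{L_2}\le M_Y$ and $\langle r_\beta,K_\beta r_\beta\rangle\le\lambda M_Y^2$.
\item $\J$ is continuously differentiable on $\R_+^p$, with
\begin{equation}\label{eq:grad}
\partial_l\J(\beta)=-\frac1{2\lambda}\E\big[r_\beta\,r_\beta'\,\partial_lk_\beta(X,X')\big],\qquad |\partial_l\J(\beta)|\le \frac C\lambda .
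\end{equation}
\item If $q=1$ and $\lambda\le1$, then $\nabla\J$ is $Cp/\lambda^2$-Lipschitz in the Euclidean norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\Phi:\mathcal H\to L_2$ by $\Phi f=f(\beta^{1/q}\odot X)$. The reproducing property gives $\Phi\Phi^*=K_\beta$, and the normal equation is $\lambda f_\beta=\Phi^*r_\beta$. Evaluating it at $\beta^{1/q}\odot x$ gives the equation in (a). Pairing that equation with $r_\beta$ gives
\[
\lambda\|r_\beta\|_{L_2}^2+\langle r_\beta,K_\beta r_\beta\rangle=\lambda\langle r_\beta,Y\rangle .
\]
This yields both bounds in (a), and also $\J(\beta)=\frac12\langle r_\beta,Y\rangle$. Subtracting the equations at $b$ and $\beta$, we get
\begin{equation}\label{eq:resolvent}
\begin{split}
r_b-r_\beta&=-(K_b+\lambda)^{-1}(K_b-K_\beta)r_\beta,\\
\J(b)-\J(\beta)&=-\tfrac1{2\lambda}\langle r_b,(K_b-K_\beta)r_\beta\rangle .
\end{split}
\end{equation}
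Since $|\partial_lk_\beta|\le|h'(0)|\,|X_l-X_l'|^q$, dominated convergence shows that $\beta\mapsto k_\beta$ is continuously differentiable into $L_2(\P\otimes\P)$, with partial derivatives of norm at most $C$. The norm of an integral operator is at most the $L_2$ norm of its kernel, so
\begin{equation}\label{eq:lip}
\|K_b-K_\beta\|_{\rm op}\le C\|b-\beta\|_1,\qquad \|r_b-r_\beta\|_{L_2}\le C\lambda^{-1}\|b-\beta\|_1 .
\end{equation}
Part (b) now follows from \eqref{eq:resolvent}. When $q=1$, the functions $\partial_j\partial_lk_\beta$ also have $L_2$ norm at most $C$. For $\lambda\le1$, \eqref{eq:grad} and \eqref{eq:lip} then give $\|\nabla\J(b)-\nabla\J(\beta)\|_\infty\le C\lambda^{-2}\|b-\beta\|_1$, which implies (c).
\end{proof}

\section{The $\ell_1$ Kernel: What Stationarity Implies}\label{sec:stationary}

In this section $q=1$. For $b\in\R_+^p$, define a seminorm on $L_2$ by
\[
\|V\|_b^2=\langle V,K_bV\rangle=\E[VV'k_b(X,X')].
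\]

\subsection{Properties of the seminorm}

\begin{lemma}\label{lem:seminorm}
Let $V\in L_2$ and $b,\tilde b\in\R_+^p$.
\begin{enumerate}[(a)]
\item If $\supp(b)\subseteq I$, then $\|V\|_b=\|\E[V\mid X_I]\|_b$.
\item $\big|\|V\|_b^2-\|V\|_{\tilde b}^2\big|\le C\,\E[V^2]\,\|b-\tilde b\|_1$.
\item If $V$ is a function of $X_I$ and $X_I\perp X_{I^c}$, then
\[
e^{-2M_\mu M_X\|b\|_1}\|V\|_{b^I}^2\le\|V\|_b^2\le\|V\|_{b^I}^2 .
\]
\item If $b_j\le R$ and $R\ge1$, then $\|V\|_b^2\ge R^{-2}\,b_j\,\|V\|_{b[j]}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by conditioning on $(X_I,X'_I)$, and (b) from \eqref{eq:lip}. For (c), independence gives
\[
\|V\|_b^2=\int\E\Big[VV'e^{-t\sum_{j\in I}b_j|X_j-X_j'|}\Big]\cdot\E\Big[e^{-t\sum_{j\notin I}b_j|X_j-X_j'|}\Big]\mu(dt).
\]
The first factor is nonnegative. The second is at most $1$, and at least $e^{-2M_\mu M_X\|b\|_1}$ by Jensen's inequality.

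For (d), recall that $e^{-a|z|}$ is the characteristic function of the Cauchy law of scale $a$, read as a point mass at $0$ when $a=0$. Hence
\begin{equation}\label{eq:cauchy}
\|V\|_b^2=\int\E_\omega\big|\E[Ve^{i\langle\omega,X\rangle}]\big|^2\mu(dt),
\end{equation}
where the $\omega_j$ are independent Cauchy variables of scales $tb_j$. For $t,b_j>0$, the densities of scales $tb_j$ and $t$ satisfy
\[
\frac{tb_j}{\pi(t^2b_j^2+w^2)}\ge\frac{b_j}{R^2}\cdot\frac{t}{\pi(t^2+w^2)},\qquad w\in\R .
\]
Insert this in \eqref{eq:cauchy}. The cases $t=0$ and $b_j=0$ are trivial.
\end{proof}

\begin{remark}
Part (d) is what distinguishes $\ell_1$ from $\ell_2$ kernels: a small weight $b_j$ costs only a factor of order $b_j$. When $q=2$, a centered function of $X_j$ that is uncorrelated with $X_j$ has $\|V\|_{se_j}^2=o(s)$ as $s\to0$.
\end{remark}

\subsection{A Taylor expansion with the residual frozen}

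To find interactions, the algorithm pins previously selected weights at a level $\tau>0$. For $A\subseteq[p]$, let
\[
\B_A=\{\beta\in\R_+^p:\ \beta_j=\tau\text{ for }j\in A,\ \|\beta_{A^c}\|_1\le M\}.
\]
Thus $\B_\emptyset$ is the feasible set in \eqref{eq:objective}. For $\eta\ge0$, call $\beta\in\B_A$ \emph{$\eta$-stationary} if
\[
\langle\nabla\J(\beta),v-\beta\rangle\ge-\eta\quad\text{for all }v\in\B_A .
\]
A stationary point of $\J+\gamma\|\cdot\|_1$ on $\B_A$ is $M\gamma$-stationary, because $\|v\|_1-\|\beta\|_1\le M$. The part of the signal that involves $X_l$ is
\[
F_l=\E[Y\mid X]-\E[Y\mid X_{-l}],\qquad \E[F_l^2]\le M_Y^2 .
\]

\begin{proposition}\label{prop:key}
Let $\lambda\le1$ and $s=\sqrt\lambda$. Let $\beta\in\B_A$ be $\eta$-stationary, with $\beta_l=0$ and $X_l\perp X_{-l}$. Then there is $b\in\B_A$ such that
\[
b_l=sM\qquad\text{and}\qquad\|F_l\|_b^2\le Cs\,(\sqrt\lambda+\lambda\eta).
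\]
\end{proposition}

\begin{proof}
Write $r=r_\beta$. Fix $v\in\B_A$, and let $\varphi(u)=\|r\|^2_{\beta+u(v-\beta)}$ for $u\in[0,1]$. By Lemma~\ref{lem:krr},
\[
\varphi(0)\le\lambda M_Y^2,\qquad\varphi'(0)=-2\lambda\langle\nabla\J(\beta),v-\beta\rangle\le2\lambda\eta .
\]
By Cauchy--Schwarz and $\|v-\beta\|_1\le2M$,
\[
|\varphi''(u)|\le M_Y^2\,h''(0)\,\Big\|\sum\nolimits_j|v_j-\beta_j|\,|X_j-X_j'|\Big\|_{L_4}^2\le C .
\]
Since $s^2=\lambda$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\|r\|^2_{\beta+s(v-\beta)}\le Cs\,(\sqrt\lambda+\lambda\eta)\qquad\text{for all }v\in\B_A .
\end{equation}
Use this with $v=\tau\one_A$ and with $v=\tau\one_A+Me_l$; the latter is feasible because $\beta_l=0$ forces $l\notin A$. The resulting points $\beta+s(v-\beta)$ are a vector $a$ with $a_l=0$, and $b=a+sMe_l$.

Because $\beta_l=0$, the fitted function does not depend on $X_l$. So $\E[r\mid X]=F_l+G$ with $G=\E[r\mid X_{-l}]$. Parts (c) and (a) of Lemma~\ref{lem:seminorm} give $\|G\|_b\le\|G\|_a=\|r\|_a$. Therefore
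\[
\|F_l\|_b\le\|r\|_b+\|G\|_b\le\|r\|_b+\|r\|_a,
\]
and \eqref{eq:taylor} finishes the proof.
\end{proof}

\begin{remark}
The argument of \cite{RLJ21} shows that the $l$th partial derivative is negative. That alone does not rule out stationarity when the constraint $\|\beta_{A^c}\|_1\le M$ is active. The proof above uses only feasible segments, so it covers this case too.
\end{remark}

\section{Population-Level Guarantees}\label{sec:population}

We first describe the algorithms and the signal models, then state the two guarantees, and finally prove them.

\subsection{Problem setup}

The signal set $S\subseteq[p]$ satisfies
\[
\E[Y\mid X]=f^*(X_S),\qquad X_S\perp X_{S^c}.
\]
One may take the minimal such set, as in \cite{RLJ21}; we do not use minimality.

A \emph{round} with pinned set $A$ runs projected gradient descent with stepsize $\alpha>0$,
\[
\beta^{(i+1)}=\Pi_{\B_A}\big(\beta^{(i)}-\alpha(\nabla\J(\beta^{(i)})+\gamma\one_{[p]})\big),\qquad\beta^{(0)}=\tau\one_A,
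\]
and outputs the support of any accumulation point. Each of the following algorithms returns its last output as $\widehat S$.
\begin{itemize}
\item \emph{Algorithm 1.} Run one round with $A=\emptyset$.
\item \emph{Algorithm 2.} Start with $A=\emptyset$. Run a round, replace $A$ by its output, and repeat until $A$ no longer changes.
\end{itemize}

\subsection{No-false-positive guarantee}

\begin{theorem}\label{thm:nofp}
Let $q\in\{1,2\}$ and $A\subseteq S$. Start projected gradient descent, with any stepsize, at a point of $\B_A$ supported in $S$. Then all iterates and accumulation points are supported in $S$. In particular, both algorithms return $\widehat S\subseteq S$.
\end{theorem}

\subsection{Power guarantees}

In the \emph{functional ANOVA model}, the coordinates of $X_S$ are independent and
\[
f^*(X_S)=\sum_{\emptyset\ne I\subseteq S}f_I^*(X_I),\qquad\E[f^*_I(X_I)\mid X_{I'}]=0\ \text{ unless }I\subseteq I'.
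\]
In this model $F_l=\sum_{I\ni l}f_I^*$ for $l\in S$. There are two special cases.
\begin{itemize}
\item In the \emph{additive model}, only the terms $f_l^*=f^*_{\{l\}}$ appear.
\item In the \emph{hierarchical model}, $S$ is a disjoint union of groups $S_k=\{(k,1),\dots,(k,N_k)\}$. The nonzero terms are those indexed by the initial segments $S_{k,j}=\{(k,1),\dots,(k,j)\}$. We set $S_{k,0}=\emptyset$.
\end{itemize}

\begin{definition}[Effective signal sizes]\label{def:effect}
For $l\in T\subseteq S$, let $\mathcal E_l(T)=\|F_l\|_{\one_T}^2$. For the ANOVA, additive and hierarchical models respectively, put
\begin{align*}
\mathcal E_l&=\min_{\{l\}=T_1\subsetneq\dots\subsetneq T_{|S|}=S}\ \prod_{i=1}^{|S|}\min\{\mathcal E_l(T_i),1\},\\
\mathcal D_l&=\big|\E\big[f_l^*(X_l)f_l^*(X_l')\,|X_l-X_l'|\big]\big|,\\
\mathcal E_{k,l}&=\min_{1\le m\le l}\ \prod_{j=m}^{N_k}\min\{\mathcal E_{(k,m)}(S_{k,j}),1\}.
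\end{align*}
\end{definition}

By Lemma~\ref{lem:seminorm}(a), $F_l$ may be replaced in $\mathcal E_l(T)$ by $\E[F_l\mid X_T]=\sum_{l\in I\subseteq T}f_I^*$. So these are exactly the signal sizes of \cite{RLJ21}. By \eqref{eq:cauchy} and uniqueness of the Fourier transform, $\mathcal E_l(T)>0$ whenever $\E[F_l\mid X_T]\neq0$. Hence $\mathcal E_l>0$ for every main effect $f_l^*\ne0$, and every $\mathcal E_{k,l}$ is positive.

\begin{theorem}\label{thm:power}
Let $q=1$ and $\theta=\sqrt\lambda(1+\sqrt\lambda)+\lambda\gamma$. There is a constant $\overline C$ such that the following hold whenever $\alpha\le\lambda^2/(\overline Cp)$.
\begin{enumerate}[(i)]
\item In the functional ANOVA model, Algorithm 1 selects every $l\in S$ with $\mathcal E_l\ge\overline C\theta$.
\item In the additive model, Algorithm 1 selects every $l\in S$ with $\mathcal D_l\ge\overline C\theta$.
\item In the hierarchical model, Algorithm 2 selects every $(k,l)$ with $\mathcal E_{k,l}\ge\overline C\theta$, within $l$ rounds.
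\end{enumerate}
The constant depends only on $h,M,M_X,M_Y$, together with $|S|$ in (i) and with $|S|,\tau$ in (iii).
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:nofp}}

Let $\supp(\beta)\subseteq S$ and $l\notin S$. Then $V=\E[r_\beta\mid X]$ is a function of $X_S$. By \eqref{eq:grad} and independence,
\begin{equation}\label{eq:noise}
\partial_l\J(\beta)=\frac{\E|X_l-X_l'|^q}{2\lambda}\int\E\Big[VV'e^{-t\sum_j\beta_j|X_j-X_j'|^q}\Big]\,t\,\mu(dt)\ge0,
\end{equation}
since the kernel inside the integral is positive semidefinite. So a gradient step from $\beta$ has a nonpositive $l$th coordinate. Its projection onto $\B_A$ has $l$th coordinate $0$, for otherwise setting that coordinate to $0$ would give a closer feasible point. Induction on the iterates, and then on the rounds, completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

Proposition~\ref{prop:key} bounds $\|F_l\|_b$ at a vector $b$ that we do not control, while the signal sizes refer to indicator vectors. The next lemma passes from one to the other, one coordinate at a time.

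\begin{lemma}\label{lem:round}
Assume the functional ANOVA model. Let $l\in T\subseteq S$, and let $U\subseteq S\setminus T$ be such that $\E[F_l\mid X_{U^c}]$ is a function of $X_T$. Let $b\in\R_+^p$ equal $1$ on $T$, with $\|b\|_1\le R$. Then either
\[
\|F_l\|_b^2\ge c\,\mathcal E_l(T),\qquad\text{or}\qquad\|F_l\|_b^2\ge c\,\mathcal E_l(T)\,\|F_l\|_{b[j]}^2\ \text{ for some }j\in U .
\]
Here $c\in(0,1]$ may also depend on $R$ and $|S|$.
\end{lemma}

\begin{proof}
Parts (a) and (c) of Lemma~\ref{lem:seminorm} give $\|F_l\|^2_{b^{U^c}}\ge c_0\mathcal E_l(T)$. Part (b) then gives
\[
\|F_l\|_b^2\ge c_0\,\mathcal E_l(T)-C_0\sum_{j\in U}b_j .
\]
If the subtracted term is at most $c_0\mathcal E_l(T)/2$, the first alternative holds. Otherwise $b_j\ge c_0\mathcal E_l(T)/(2C_0|S|)$ for some $j\in U$, and part (d) gives the second.
\end{proof}

\begin{proposition}\label{prop:landscape}
Let $q=1$, $\lambda\le1$ and $A\subseteq S$, and let $\beta\in\B_A$ be $\eta$-stationary. Put $\delta=\sqrt\lambda+\lambda\eta$. With constants depending on the same quantities as in Theorem~\ref{thm:power}:
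\begin{enumerate}[(i)]
\item In the ANOVA model, if $A=\emptyset$, $l\in S$ and $\beta_l=0$, then $\mathcal E_l\le C\delta$.
\item In the additive model, if $A=\emptyset$, $l\in S$ and $\beta_l=0$, then $\mathcal D_l\le C\delta$.
\item In the hierarchical model, if $m\le l$, $S_{k,m-1}\subseteq A$ and $\beta_{(k,m)}=0$, then $\mathcal E_{k,l}\le C\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, apply Proposition~\ref{prop:key} to the vanishing coordinate, and let $b$ and $s$ be as there. Resetting coordinates of $b$ in $S$ to $1$ keeps its $\ell_1$ norm below $R=M+\tau|A|+|S|$.

(i) Since $b_l=sM$, Lemma~\ref{lem:seminorm}(d) gives $\|F_l\|_{b[l]}^2\le C\delta$. Apply Lemma~\ref{lem:round} to $b[l]$, with $T=\{l\}$ and $U=S\setminus T$. Each time the second alternative occurs, reset coordinate $j$ to $1$, move $j$ from $U$ to $T$, and apply the lemma again. The first alternative occurs at the latest when $T=S$. We obtain a chain $\{l\}=T_1\subsetneq\dots\subsetneq T_i$, growing by one element at a time, with
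\[
C\delta\ge\|F_l\|^2_{b[l]}\ge c^i\,\mathcal E_l(T_1)\cdots\mathcal E_l(T_i)\ge c^{|S|}\mathcal E_l .
\]
For the last step, extend the chain to $S$ in any way; the extra factors in the definition of $\mathcal E_l$ are at most $1$.

(ii) Here $F_l=f_l^*(X_l)$ is centered, so Taylor's theorem gives
\[
\|F_l\|_{ue_l}^2=u\,h'(0)\,\E\big[F_lF_l'\,|X_l-X_l'|\big]+O(u^2),\qquad u\ge0 .
\]
The left side is nonnegative. Hence so is the coefficient of $u$, which therefore equals $|h'(0)|\mathcal D_l$. By Lemma~\ref{lem:seminorm}(c) and $\|b\|_1\le M$,
\[
Cs\delta\ge\|F_l\|_b^2\ge c\|F_l\|_{sMe_l}^2\ge cs\mathcal D_l-Cs^2 .
\]
Divide by $s$ and use $s\le\delta$.

(iii) Let $F=F_{(k,m)}=\sum_{w\ge m}f^*_{S_{k,w}}$. The vector $b$ equals $\tau$ on $S_{k,m-1}$ and $sM$ at $(k,m)$. Reset these $m$ coordinates to $1$ and call the result $\tilde b$. Lemma~\ref{lem:seminorm}(d) gives $\|F\|^2_{\tilde b}\le C\delta$. Now iterate Lemma~\ref{lem:round} for $j=m,m+1,\dots$, with $T=S_{k,j}$ and $U=\{(k,j+1)\}$, taking $U=\emptyset$ when $j=N_k$. Its hypothesis holds, because averaging over $X_{(k,j+1)}$ removes every term of $F$ with $w>j$. As in (i),
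\[
C\delta\ge c^{|S|}\prod_{j=m}^{N_k}\min\{\mathcal E_{(k,m)}(S_{k,j}),1\}\ge c^{|S|}\mathcal E_{k,l}.\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{thm:power}. The signal sizes are at most $\max\{1,2M_XM_Y^2\}$, so for large $\overline C$ there is nothing to prove unless $\lambda\le1$. By Lemma~\ref{lem:krr}(c) and Fact A1 in the Appendix, the accumulation point in each round is stationary, hence $M\gamma$-stationary. By Theorem~\ref{thm:nofp}, every pinned set lies in $S$. So Proposition~\ref{prop:landscape} applies with $\delta\le(1+M)\theta$, and we choose $\overline C$ so that $C\delta<\overline C\theta$. This gives (i) and (ii).

For (iii), consider a round in which $(k,l)\notin A$, and let $m$ be the least index with $(k,m)\notin A$. By Proposition~\ref{prop:landscape}(iii), this round selects $(k,m)$. Thus $(k,l)$ is selected within $l$ rounds. \qed

\section{Finite-Sample Guarantees}\label{sec:finite}

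Let $(X^{(i)},Y^{(i)})_{i\le n}$ be an i.i.d.\ sample, with $n,p\ge2$. Write $\hE$ for the sample average, and $\J_n$ for \eqref{eq:objective} with $\hE$ in place of $\E$. The empirical algorithms use $\J_n$ in place of $\J$. As in \cite{RLJ21}, we now assume light tails.

\begin{assumption}\label{as:tails}
We have $\|X\|_\infty\le\sigma_X$ almost surely, and $\E[e^{uY}]\le e^{\sigma_Y^2u^2/2}$ for all $u\in\R$.
\end{assumption}

In this section we take $M_X=\sigma_X$ and $M_Y=3\sigma_Y$, and write $\bar\lambda=\min\{\lambda,1\}$.

\subsection{Concentration of the gradients}

\begin{theorem}\label{thm:conc}
Let $q\in\{1,2\}$ and $R,t>0$, and suppose Assumption~\ref{as:tails} holds. With probability at least $1-e^{-n}-e^{-t}$, we have $\hE[Y^2]\le M_Y^2$ and
\[
\sup_{\beta\ge0,\ \|\beta\|_1\le R}\|\nabla\J_n(\beta)-\nabla\J(\beta)\|_\infty\le\epsilon_n(R):=\frac{C}{\bar\lambda^3}\min\bigg\{1,\sqrt{\frac{\log p+t}n}\bigg\},
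\]
where $C$ depends only on $h,R,\sigma_X,\sigma_Y$.
\end{theorem}

\begin{remark}
The bound in Theorem 4 of \cite{RLJ21} is
\begin{equation}\label{eq:old}
\frac{C\log^2n}{\bar\lambda^{7/2}}\bigg(\sqrt[4]{\frac{\log p}n}+\sqrt{\frac tn}\bigg),
\end{equation}
under a lower bound on $\lambda$. The minimum in $\epsilon_n(R)$ is at most the bracket in \eqref{eq:old}, so Theorem~\ref{thm:conc} implies that result.
\end{remark}

\subsection{Model-selection consistency}

\begin{corollary}\label{cor:main}
Suppose Assumption~\ref{as:tails} holds. Let $R=M$ for Algorithm 1 and $R=M+\tau|S|$ for Algorithm 2, and let $\gamma\ge\epsilon_n(R)$. With probability at least $1-e^{-n}-e^{-t}$, the conclusions of Theorems~\ref{thm:nofp} and~\ref{thm:power} hold for the empirical algorithm.
\end{corollary}

\begin{proof}
Work on the event of Theorem~\ref{thm:conc}. Each feasible set $\B_A$ with $A\subseteq S$ that the algorithm uses lies in the $\ell_1$ ball of radius $R$. If $\beta\in\B_A$ is supported in $S$ and $l\notin S$, then \eqref{eq:noise} gives $\partial_l\J_n(\beta)+\gamma\ge\partial_l\J(\beta)\ge0$. So the proof of Theorem~\ref{thm:nofp} applies.

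In the setting of Theorem~\ref{thm:power}, Lemma~\ref{lem:krr}(c) holds for the empirical law, so each accumulation point $\beta$ is stationary for $\J_n+\gamma\|\cdot\|_1$. Thus, for $v\in\B_A$,
\[
\langle\nabla\J(\beta),v-\beta\rangle\ge-M\gamma-\gamma\|v-\beta\|_1\ge-3M\gamma .
\]
The proof of Theorem~\ref{thm:power} now applies with $\eta=3M\gamma$.
\end{proof}

For example, suppose every variable in $S$ has signal size at least $\mathcal E\in(0,1]$. Take $\lambda=c\,\mathcal E^2$ and $\gamma=\epsilon_n(R)$. With the stated probability, $\widehat S=S$ once $n\ge C\mathcal E^{-10}(\log p+t)$, where $c,C$ may also depend on $|S|$ and $\tau$.

\begin{remark}
Corollaries 1--3 of \cite{RLJ21} assume that $\gamma$ exceeds \eqref{eq:old}, and so they follow from Corollary~\ref{cor:main}. For Algorithm 2, the constant in \eqref{eq:old} should be read at the radius $M+\tau|S|$ that contains the iterates; the proof in \cite{RLJ21} needs this as well. The recovery statement holds even with the constant for radius $M$. Indeed, its hypothesis forces $\sqrt\lambda\le1/\overline C$, and $\epsilon_n$ has a spare factor $\sqrt\lambda$ relative to \eqref{eq:old}.
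\end{remark}

\subsection{Proof of Theorem~\ref{thm:conc}}

Constants here depend only on $h,R,\sigma_X,\sigma_Y$. By Fact A2 and Markov's inequality,
\[
\P\big(\hE[Y^2]>9\sigma_Y^2\big)\le2^{n/2}e^{-9n/4}\le e^{-n}.
\]
On the complementary event, Lemma~\ref{lem:krr} applies to both laws and bounds both gradients by $C/\lambda$. It remains to prove the bound with the square root.

Let $\mathcal K$ be the uniformly bounded class of functions $k_\beta(u,\cdot)$ and $\partial_lk_\beta(u,\cdot)$ on $[-\sigma_X,\sigma_X]^p$. Here $u$ ranges over this cube, $l\in[p]$, $\beta\ge0$ and $\|\beta\|_1\le R$. Put
\[
\Delta=\sup_{g\in\mathcal K}\big|(\hE-\E)[Yg(X)]\big|+\sup_{g,\tilde g\in\mathcal K}\big|(\hE-\E)[g(X)\tilde g(X)]\big| .
\]

\smallskip\noindent\emph{Step 1: The gradient error is at most $C\Delta/\bar\lambda^3$.}
Fix $\beta$. Let $r$ and $\hat r$ be the population and empirical residuals, and let $\widehat K$ be the empirical version of $K_\beta$. By Lemma~\ref{lem:krr}(a), $r(x,y)=y-\lambda^{-1}\E[r'k_\beta(X',x)]$. Hence
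\begin{equation}\label{eq:rg}
\big|(\hE-\E)[rg]\big|\le(1+M_Y/\lambda)\Delta\le C\Delta/\bar\lambda\qquad\text{for all }g\in\mathcal K .
\end{equation}
Subtracting the equations for $r$ and $\hat r$ gives, at each sample point $x$,
\[
(\widehat K+\lambda)(r-\hat r)=(\hE-\E)\big[r\,k_\beta(x,\cdot)\big].
\]
Since $\widehat K$ is positive semidefinite, \eqref{eq:rg} yields $\hE[(r-\hat r)^2]^{1/2}\le C\Delta/\bar\lambda^2$.

Define signed measures by $\nu(g)=\E[rg(X)]$ and $\hat\nu(g)=\hE[\hat rg(X)]$. Each has total variation at most $M_Y$. The last two estimates show that $|(\hat\nu-\nu)(g)|\le C\Delta/\bar\lambda^2$ for $g\in\mathcal K$. By \eqref{eq:grad} and the symmetry of $\partial_lk_\beta$,
\[
\big|\partial_l\J_n(\beta)-\partial_l\J(\beta)\big|=\frac1{2\lambda}\bigg|\int(\hat\nu-\nu)\big(\partial_lk_\beta(x,\cdot)\big)\,(\hat\nu+\nu)(dx)\bigg|\le\frac{C\Delta}{\bar\lambda^3}.
\]

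\smallskip\noindent\emph{Step 2: Bounding $\Delta$.}
Let $m=2+\log p+t$, let $W$ be either $Y$ or $1$, and let $\varepsilon_i$ be independent random signs. For a class $\mathcal G$ of functions on the cube, set
\[
\mathcal R(\mathcal G)=\bigg\|\sup_{g\in\mathcal G}\Big|\frac1n\sum_{i=1}^n\varepsilon_iW^{(i)}g(X^{(i)})\Big|\bigg\|_{L_m}.
\]
Call $\mathcal G$ \emph{small} if its members are bounded by $C$ and $\mathcal R(\mathcal G)\le C\sqrt{m/n}$. We have five rules, each of which changes the constant by a bounded factor.
\begin{enumerate}
\item A single bounded function is small. This follows from Fact A2, since $\E[e^{z\varepsilon Wg}]\le\E[\cosh(z\|g\|_\infty W)]\le e^{Cz^2}$.
\item A union of at most $p$ small classes is small, since $p^{1/m}\le e$.
\item Sums of two small classes, and bounded multiples of the absolutely convex hull of a small class, are small. This is the triangle inequality.
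\item If $\mathcal G$ is small and $\phi$ is $L$-Lipschitz, then $\phi\circ\mathcal G$ is small. Indeed,
\[
\mathcal R(\phi\circ\mathcal G)\le2L\,\mathcal R(\mathcal G)+|\phi(0)|\,\mathcal R(\{1\}).
\]
To see this, condition on the data and apply Fact A4 to the contractions $z\mapsto W^{(i)}(\phi(z/W^{(i)})-\phi(0))/L$, read as $0$ when $W^{(i)}=0$. A function that is Lipschitz on an interval containing the range of $\mathcal G$ can first be extended to $\R$.
\item Products of two small classes are small, by rules 3 and 4 and the identity $4g\tilde g=(g+\tilde g)^2-(g-\tilde g)^2$.
\end{enumerate}
By rules 1--3, the functions $x\mapsto x_j-u_j$, with $j\in[p]$ and $|u_j|\le\sigma_X$, form a small class. By rule 4, so do the functions $|x_j-u_j|^q$. By rule 3, so do the sums $\sum_j\beta_j|x_j-u_j|^q$ with $\|\beta\|_1\le R$. Since $h$ and $h'$ are Lipschitz on $\R_+$, rules 4, 5 and 2 show that $\mathcal K$ and $\{g\tilde g:g,\tilde g\in\mathcal K\}$ are small.

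Symmetrization (Fact A3) now gives $\|\Delta\|_{L_m}\le C\sqrt{m/n}$. By Markov's inequality, $\Delta\le eC\sqrt{m/n}$ outside an event of probability at most $e^{-m}\le e^{-t}$. Since $m\le C(\log p+t)$, Step 1 completes the proof. \qed

\section{Discussion}

The consistency theorem rests on three facts. The frozen residual has a small seminorm near a stationary point. The Laplace kernel loses only a linear factor at a small weight. Finally, the sections of the kernel are Lipschitz functions of convex combinations of one-dimensional functions. Neither a Fourier description of $\mathcal H$ nor any regularity of the ridge solution is needed.

We have not revisited the negative results of \cite{RLJ21} for $\ell_2$ kernels or its appendix on dependent signal variables, on which the consistency theorem does not rely. We also make no claim that the exponent of $\lambda$ in Theorem~\ref{thm:conc} is optimal.

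\appendix
\section{Basics}

\noindent\textbf{Fact A1} (Projected gradient descent \cite[Proposition 2.3.2]{Ber99}).
Let a function have an $L$-Lipschitz gradient on a compact convex set $\mathcal C$. Then every accumulation point $\beta$ of projected gradient descent with constant stepsize $0<\alpha\le1/L$ is stationary: the gradient at $\beta$ has nonnegative inner product with $v-\beta$ for all $v\in\mathcal C$.

\smallskip\noindent\textbf{Fact A2} (Sub-Gaussian variables \cite[Sections 2.5--2.6]{Ver18}).
Suppose $\E[e^{uZ}]\le e^{\sigma^2u^2/2}$ for all $u\in\R$. Then $\E[Z^2]\le\sigma^2$ and $\E[e^{Z^2/(4\sigma^2)}]\le\sqrt2$. For $m\ge1$, the average of $n$ independent copies of $Z$ has $L_m$ norm at most $C\sigma\sqrt{m/n}$, with $C$ absolute.

\smallskip\noindent\textbf{Fact A3} (Symmetrization \cite[Lemma 2.3.1]{VW96}).
For i.i.d.\ $Z_i$, independent random signs $\varepsilon_i$, a class $\mathcal F$ of integrable functions and $m\ge1$,
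\[
\Big\|\sup_{f\in\mathcal F}\big|(\hE-\E)f\big|\Big\|_{L_m}\le2\,\Big\|\sup_{f\in\mathcal F}\Big|\frac1n\sum_i\varepsilon_if(Z_i)\Big|\Big\|_{L_m}.
\]
Our classes are separable in the supremum norm, so all suprema in Section~\ref{sec:finite} are measurable.

\smallskip\noindent\textbf{Fact A4} (Contraction \cite[Theorem 4.12]{LT91}).
Let $\mathcal T\subseteq\R^n$ be bounded, and let $\phi_i:\R\to\R$ be $1$-Lipschitz with $\phi_i(0)=0$. For $m\ge1$,
\[
\Big\|\sup_{z\in\mathcal T}\Big|\sum_i\varepsilon_i\phi_i(z_i)\Big|\Big\|_{L_m}\le2\,\Big\|\sup_{z\in\mathcal T}\Big|\sum_i\varepsilon_iz_i\Big|\Big\|_{L_m}.
\]

\end{document}
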